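\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\title[Cocompletions via cocontinuity]{Cocompletions of vertex tensor categories via cocontinuity}
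\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McRae and Negron recently extended the braided monoidal structure on a suitable, possibly non-abelian, category $\cC_0$ of modules for a vertex operator algebra to the category $\cC$ of unions of such modules. We give a short proof of their theorem, and remove its finite generation hypothesis. The idea is to prove the universal property of the tensor product on $\cC$ first. This property implies cocontinuity, after which the associativity and the other constraints extend formally. We also give a short proof of their extension theorem for abstract monoidal categories, by checking cocontinuity on direct sums and cokernels. Neither proof uses Ind-completions or localization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a monoidal category $\cC_0$ is a full subcategory of a cocomplete abelian category $\cB$, and let $\cC\subseteq\cB$ consist of the filtered colimits of objects of $\cC_0$. When does the monoidal structure extend to $\cC$? The question matters for vertex operator algebras because an extension $A\supseteq V$ is often an infinite direct sum of $V$-modules, while the theory of \cite{HKL,CKM} requires $A$ to lie in a braided monoidal category of $V$-modules.

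Creutzig, McRae and Yang \cite{CMY} treated categories of $V$-modules which are closed under submodules. They defined the product on $\cC$ by
\begin{equation}\label{eq:product}
X\ot Y=\varinjlim_{M\subseteq X,\ N\subseteq Y}M\ot N,
\end{equation}
where $M$ and $N$ run over the subobjects lying in $\cC_0$. The difficult step is associativity. The maps $M\ot N\to X\ot Y$ need not be injective, so they do not present $X\ot Y$ in the form needed to apply \eqref{eq:product} a second time. This is overcome by a ``Fubini theorem'' \cite[Proposition 5.2]{CMY}.

McRae and Negron \cite{MN} removed the hypothesis on submodules in two ways. One exhibits $\cC$ as a monoidal localization of the Ind-completion of $\cC_0$, and also yields an abstract theorem. The other inverts the Fubini map by an explicit calculation. In both cases, the remaining arguments of \cite{CMY} are then invoked to obtain the vertex algebraic structure.

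In this paper, we show directly that \eqref{eq:product} is cocontinuous in each factor. Once this is known, no separate Fubini theorem is needed, and both main theorems of \cite{MN} follow from one formal lemma.

\subsection{Results for vertex operator algebras}

Let $V$ be a vertex operator algebra and let $\cB$ be the category of generalized $V$-modules. We call a braided monoidal structure on a full subcategory of $\cB$ \emph{vertex algebraic} if it is the one of Huang, Lepowsky and Zhang \cite{HLZ8}; the details are recalled in Section \ref{sec:vertex-structure}.

\begin{theoremA}[\ref{thm:vertex}]
Suppose that a full subcategory $\cC_0\subseteq\cB$, and the category $\cC$ of modules which are unions of their $\cC_0$-submodules, satisfy the following:
\begin{enumerate}
\item Finite direct sums and quotients of objects of $\cC_0$ lie in $\cC_0$.
\item $\cC_0$ has a vertex algebraic braided monoidal structure.
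\item Each intertwining operator of type $\binom{Z}{M_1\,M_2}$, with $M_1,M_2$ in $\cC_0$ and $Z$ in $\cC$, has all its coefficients in some $\cC_0$-submodule of $Z$.
\end{enumerate}
Then $\cC$ is additive and cocomplete, and the structure in \textup{(2)} extends uniquely to a braided monoidal structure on $\cC$ whose product is cocontinuous in each factor. This extension is vertex algebraic.
\end{theoremA}

This is \cite[Theorem 6.8]{MN} without the assumptions that $\cC_0$ is essentially small and that its objects are finitely generated. As in \cite{MN}, Huang's work \cite{Hu} allows one to apply it to the $C_1$-cofinite modules of any $V$ (Corollary \ref{cor:C1}).

The proof rests on the fact that intertwining operators can be glued along colimits in either argument. We use this fact twice, first to show that \eqref{eq:product} represents intertwining operators, and then to conclude that it is cocontinuous. Both ingredients have appeared before. The universal property is obtained in \cite[Section 6]{CMY}, and the passage from it to cocontinuity is in \cite[Proposition 6.3 and Remark 6.9]{MN}. In those papers, however, they are applied to $\cC$ after its monoidal structure has been built. Our observation is that they can come first, and that they then replace that construction.

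\subsection{Abstract results}

Now let $\cB$ be any cocomplete abelian category with exact filtered colimits. Let $\cC_0$ be an essentially small full subcategory of finitely generated objects, closed under finite direct sums and quotients. This is the setting of \cite[Section 4.1]{MN}, and the following is \cite[Theorem 5.6]{MN}.

\begin{theoremA}[\ref{thm:abstract}]
Let $\cC_0$ carry a (braided) monoidal structure whose product preserves, in each factor, finite colimits and those filtered colimits in $\cB$ which lie in $\cC_0$. Then this structure extends uniquely to a (braided) monoidal structure on $\cC$ whose product is cocontinuous in each factor.
\end{theoremA}

Here we use that an additive functor is cocontinuous once it preserves direct sums and cokernels. For \eqref{eq:product}, direct sums are handled by cofinality, and cokernels by taking the colimit of one exact sequence (Proposition \ref{prop:one-variable}). This replaces the Ind-completions, isofibrations and calculus of fractions in \cite[Sections 2--5]{MN}. The hypothesis on filtered colimits is applied to a system of quotients of a fixed object, as in \cite[Proposition 5.3]{MN}. The statement of Proposition \ref{prop:one-variable} is closely related to Gabriel--Ulmer duality for locally generated categories (see \cite[9.8]{GU} and \cite[Section 3]{DR}), but we do not use that theory.

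\subsection{Outline}

Section \ref{sec:cats} reduces both theorems to cocontinuity of the product. Section \ref{sec:abstract} proves the abstract theorem. Section \ref{sec:vertex} proves the theorem for vertex operator algebras, and does not depend on Section \ref{sec:abstract}. No result of \cite{CMY} or \cite{MN} is used in the proof of either theorem.

\section{Categorical background}\label{sec:cats}

The arguments in this section are of a standard kind for monoidal cocompletions; compare \cite{Day,IK} and \cite[Section 3]{MN}. Categories are locally small, and \emph{cocontinuous} means preserving small colimits.

\subsection{Unions of subobjects}\label{sec:setting}

Let $\cB$ be a cocomplete abelian category with exact filtered colimits. For a directed family of subobjects $X_i\subseteq X$ and any $M\subseteq X$, exactness gives
\begin{equation}\label{eq:AB5}
\varinjlim_i X_i=\sum_i X_i\qquad\text{and}\qquad M\cap\sum_i X_i=\sum_i(M\cap X_i).
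\end{equation}

Let $\cC_0\subseteq\cB$ be a full subcategory closed under finite direct sums and quotients. Write $S(X)$ for the poset of subobjects of $X$ which lie in $\cC_0$. We assume that each $S(X)$ is a set, which is automatic if $\cC_0$ is essentially small or if $\cB$ is a category of modules. The poset $S(X)$ is directed, since it contains $0$ and since $M+N$ is a quotient of $M\oplus N$. A morphism $f:X\to X'$ sends each $M\in S(X)$ onto its image $fM\in S(X')$.

Let $\cC\subseteq\cB$ be the full subcategory of objects $X$ such that $X=\sum_{M\in S(X)}M$.

\begin{lemma}\label{lem:C}
The category $\cC$ is closed under small colimits in $\cB$, and each $X$ in $\cC$ is the colimit of $S(X)$. In particular, $\cC$ is additive and cocomplete, and it consists exactly of the filtered colimits of objects of $\cC_0$.
\end{lemma}

\begin{proof}
An object lies in $\cC$ if and only if it is a quotient of a direct sum of objects of $\cC_0$. This property passes to direct sums and quotients, hence to colimits. The second claim is \eqref{eq:AB5}.
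\end{proof}

\subsection{Extending functors and natural transformations}

For $X=(X_1,\dots,X_n)$ in $\cC^n$, put $S(X)=S(X_1)\times\dots\times S(X_n)$, and write $\iota_M:M\to X$ for the inclusion of $M\in S(X)$. Given a functor $F:\cC_0^n\to\cC$, set
\[
\hF(X)=\varinjlim_{M\in S(X)}F(M).
\]
For $f:X\to X'$, the maps $F(M)\to F(fM)$ induce $\hF(f):\hF(X)\to\hF(X')$, and this makes $\hF$ a functor $\cC^n\to\cC$. If $X$ is in $\cC_0^n$, then $X$ is the greatest element of $S(X)$, and we choose the colimit to be $F(X)$. With this choice, $\hF$ restricts to $F$, and the structure maps of the colimit $\hF(X)$ are the maps $\hF(\iota_M)$.

When $\cC_0$ is monoidal, this construction extends its product to the functor \eqref{eq:product}, which we denote by the same symbol.

\begin{lemma}\label{lem:nat}
Let $G,H:\cC^n\to\cC$ be functors, with $G$ cocontinuous in each variable. Then every natural transformation $\theta:G|_{\cC_0^n}\to H|_{\cC_0^n}$ extends uniquely to a natural transformation $G\to H$.
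\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:C} in each variable gives $G(X)=\varinjlim_{M\in S(X)}G(M)$. So there is a unique $\theta_X$ such that $\theta_X G(\iota_M)=H(\iota_M)\theta_M$ for all $M\in S(X)$. To check naturality, let $f:X\to X'$ and let $g:M\to fM$ be its restriction. Then
\[
H(f)\theta_XG(\iota_M)=H(\iota_{fM})H(g)\theta_M=H(\iota_{fM})\theta_{fM}G(g)=\theta_{X'}G(f)G(\iota_M)
\]
for all $M$, so $H(f)\theta_X=\theta_{X'}G(f)$.
\end{proof}

\subsection{Extending monoidal structures}

\begin{definition}
A \emph{cocontinuous extension} of a (braided) monoidal structure on $\cC_0$ is a (braided) monoidal structure on $\cC$ for which the inclusion $\cC_0\to\cC$ is a strict (braided) monoidal functor and the product is cocontinuous in each factor.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\cC_0$ be (braided) monoidal. If \eqref{eq:product} is cocontinuous in each factor, then it is the product of a cocontinuous extension. This extension is unique in the following sense: for any other, with product $\ot'$, there is a unique natural isomorphism $\ot\to\ot'$ restricting to the identity on $\cC_0$, and it makes $\id_\cC$ a (braided) monoidal equivalence.
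\end{proposition}

\begin{proof}
Consider the functors $\cC^n\to\cC$ given by bracketed products in which each variable occurs once, possibly along with copies of the unit object of $\cC_0$. They are cocontinuous in each variable, being composites of such functors. By Lemma \ref{lem:nat}, the associativity, unit and braiding isomorphisms of $\cC_0$ extend to $\cC$, and so do their inverses. The inverse relations and the pentagon, triangle and hexagon axioms are equalities of natural transformations between such functors. They hold on $\cC_0$, hence on $\cC$ by the uniqueness in Lemma \ref{lem:nat}.

In the same way, the identity of the product on $\cC_0$ extends uniquely to mutually inverse transformations $\ot\to\ot'$ and $\ot'\to\ot$. These are compatible with the constraints on $\cC_0$, and therefore on $\cC$.
\end{proof}

\section{Monoidality in the abstract setting}\label{sec:abstract}

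We keep the setting of Section \ref{sec:setting}. In this section only, we assume that each $M$ in $\cC_0$ is \emph{finitely generated} in $\cB$: a directed family of subobjects of $M$ with sum $M$ always has $M$ as a member.

\subsection{Cocontinuity in one variable}

Call a functor $F:\cC_0\to\cC$ \emph{admissible} if it preserves finite colimits, and if $\varinjlim_iF(M_i)\to F(M)$ is an isomorphism for each filtered diagram $(M_i)$ in $\cC_0$ whose colimit $M$, taken in $\cB$, lies in $\cC_0$.

\begin{proposition}\label{prop:one-variable}
If $F$ is admissible, then $\hF:\cC\to\cC$ is cocontinuous.
\end{proposition}

\begin{proof}
Suppose that $i\mapsto M_i$ is an order-preserving map from a directed set to $S(X)$, and that $\sum_iM_i=X$. By \eqref{eq:AB5} and finite generation, each $M\in S(X)$ is contained in some $M_i$. So the map is cofinal, and
\begin{equation}\label{eq:cofinal}
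\varinjlim_iF(M_i)\xrightarrow{\ \sim\ }\hF(X).
\end{equation}

\emph{Direct sums.} Let $X=\bigoplus_jX_j$ with $X_j$ in $\cC$. The families $(M_j)$ with $M_j\in S(X_j)$, and $M_j=0$ for all but finitely many $j$, form a directed set. Taking colimits over this set, and using \eqref{eq:cofinal} for $X$ and for each $X_j$, we get
\[
\hF(X)=\varinjlim F\Big(\bigoplus_jM_j\Big)=\varinjlim\bigoplus_jF(M_j)=\bigoplus_j\hF(X_j).
\]
So $\hF$ preserves direct sums, and in particular it is additive.

\emph{Cokernels.} Let $f:Y\to X$ be a morphism in $\cC$ with cokernel $q:X\to Q$. For $(L,M)\in S(Y)\times S(X)$ we have a commutative diagram with exact rows
\[
\xymatrix{
L\ar[r]\ar[d] & fL+M\ar[r]\ar[d] & (fL+M)/fL\ar[r]\ar[d] & 0\\
Y\ar[r]^f & X\ar[r]^q & Q\ar[r] & 0.
}
\]
It is natural in $(L,M)$, and its top row lies in $\cC_0$. Apply $\hF$ and take the colimit over $(L,M)$. The top row stays exact, since both $F$ and colimits preserve cokernels. The first two vertical maps become isomorphisms by \eqref{eq:cofinal}.

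For the third, fix $M$. By \eqref{eq:AB5}, the colimit over $L$ of $(fL+M)/fL$ is $(fY+M)/fY=qM$, which lies in $\cC_0$. Admissibility and \eqref{eq:cofinal} now give
\[
\varinjlim_M\varinjlim_LF\big((fL+M)/fL\big)=\varinjlim_MF(qM)=\hF(Q).
\]
Hence $\hF(Y)\to\hF(X)\to\hF(Q)\to0$ is exact. As every colimit is the cokernel of a difference of two maps between direct sums, $\hF$ is cocontinuous.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:abstract}
In the setting of Section \ref{sec:setting}, suppose that $\cC_0$ consists of finitely generated objects and is (braided) monoidal, with $-\ot N$ and $N\ot-$ admissible for every $N$ in $\cC_0$. Then its (braided) monoidal structure has a unique cocontinuous extension to $\cC$.
\end{theorem}

\begin{proof}
Fix $Y$ in $\cC$. Taking the colimit in \eqref{eq:product} over $M$ first, we see that
\[
-\ot Y=\varinjlim_{N\in S(Y)}\widehat{(-\ot N)}
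\]
as functors $\cC\to\cC$. By Proposition \ref{prop:one-variable}, this is a colimit of cocontinuous functors, so it is cocontinuous. The same argument works in the other factor, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
Exactness of filtered colimits in $\cB$ is the standing hypothesis (C3) of \cite[Section 4.1]{MN}. It is not repeated in the introduction of that paper, but it cannot be dropped. Let $\cB$ be the opposite of the category of complex vector spaces, and let $\cC_0$ consist of the finite-dimensional spaces with their usual product. All the other hypotheses hold. The object $X=\CC^{\NN}$ is a coproduct of copies of the unit $\CC$, so a cocontinuous extension would have $X\ot X=\CC^{\NN\times\NN}$. A morphism $u:\CC\to X$ in $\cB$ is a linear form on sequences. The two factorizations of $u\ot u$ show that applying $u$ to the two indices of a matrix $(a_{ij})$ gives the same result in either order. This is false if $u$ extends the limit of convergent sequences, and $a_{ij}$ is $1$ for $i<j$ and $0$ otherwise.
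\end{remark}

\section{Monoidality for vertex operator algebras}\label{sec:vertex}

Let $V$ be a vertex operator algebra. Let $\cB$ be the category of generalized $V$-modules, that is, weak modules $X=\bigoplus_{h\in\CC}X_{[h]}$ graded by generalized $L_0$-eigenspaces of arbitrary dimension. Kernels and colimits in $\cB$ are computed on underlying vector spaces, so $\cB$ is as in Section \ref{sec:setting}.

\subsection{Intertwining operators}

Following \cite[Definition 3.10]{HLZ2}, an \emph{intertwining operator} of type $\binom{Z}{X_1\,X_2}$ is a bilinear map
\[
\cY:X_1\times X_2\to Z[\log x]\{x\},\qquad(w_1,w_2)\mapsto\cY(w_1,x)w_2,
\]
with the following properties for each pair $(w_1,w_2)$. For each $h\in\CC$, the coefficient of $x^{h-n}$ in $\cY(w_1,x)w_2$ vanishes for all large integers $n$; we have $\cY(L_{-1}w_1,x)w_2=\frac{d}{dx}\cY(w_1,x)w_2$; and for all $v\in V$,
\begin{multline*}
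x_0^{-1}\delta\big(\tfrac{x_1-x_2}{x_0}\big)Y_Z(v,x_1)\cY(w_1,x_2)w_2
-x_0^{-1}\delta\big(\tfrac{x_2-x_1}{-x_0}\big)\cY(w_1,x_2)Y_{X_2}(v,x_1)w_2\\
=x_2^{-1}\delta\big(\tfrac{x_1-x_0}{x_2}\big)\cY(Y_{X_1}(v,x_0)w_1,x_2)w_2.
\end{multline*}
These operators form a vector space $\cI(X_1,X_2;Z)$, which is contravariant in $X_1,X_2$ and covariant in $Z$.

\begin{lemma}\label{lem:glue}
The functor $\cI(-,-;Z)$ sends small colimits in either variable to limits.
\end{lemma}

\begin{proof}
Let $X=\colim_\alpha X_\alpha$, and let $\cY_\alpha\in\cI(X_\alpha,X';Z)$ be a compatible family. Since $X$ is also the colimit of the $X_\alpha$ as a vector space, the $\cY_\alpha$ come from a unique bilinear map $\cY$ on $X\times X'$. The maps $X_\alpha\to X$ are module maps, so $\cY$ has the three properties at $(w,w')$ whenever $w$ is in the image of some $X_\alpha$. These images span $X$, and each property is preserved by finite sums in $w$. Thus $\cY$ is an intertwining operator. The argument for the second variable is the same.
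\end{proof}

\subsection{Vertex algebraic monoidal structures}\label{sec:vertex-structure}

For $X$ in $\cB$, put $\overline{X}=\prod_hX_{[h]}$, with projections $\pi_h$. A module map $f$ preserves gradings, so it extends to a map $\overline{f}$ of these completions. A series in $\overline{X}$ \emph{converges} to $p\in\overline{X}$ if its pairing with each $\lambda\in\bigoplus_hX_{[h]}^*$ converges absolutely to $\langle\lambda,p\rangle$. Pulling back $\lambda$ along $f$ shows that $\overline{f}$ preserves convergent series and their sums.

A braided monoidal structure $(\bt,V,l,r,\cA,\cR)$ with unit object $V$ on a full subcategory $\cD\subseteq\cB$ is \emph{vertex algebraic} if it satisfies the three conditions below. This is the structure of \cite{HLZ8}, in the form given in \cite[Section 3.3]{CKM} and \cite[Section 2]{CMY}.

\begin{itemize}
\item[(V1)] For $X_1,X_2$ in $\cD$ there is $\cY_{X_1,X_2}\in\cI(X_1,X_2;X_1\bt X_2)$ such that
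\begin{equation}\label{eq:universal}
\Hom(X_1\bt X_2,Z)\to\cI(X_1,X_2;Z),\qquad f\mapsto f\circ\cY_{X_1,X_2},
\end{equation}
is bijective for all $Z$ in $\cD$. For morphisms $f_i:X_i\to X_i'$ in $\cD$,
\begin{equation}\label{eq:natural}
(f_1\bt f_2)\circ\cY_{X_1,X_2}=\cY_{X_1',X_2'}\circ(f_1\times f_2).
\end{equation}

\item[(V2)] The unit and braiding isomorphisms satisfy
\begin{align*}
l_X\big(\cY_{V,X}(v,x)w\big)&=Y_X(v,x)w,\\
r_X\big(\cY_{X,V}(w,x)v\big)&=e^{xL_{-1}}Y_X(v,-x)w,\\
\cR_{X_1,X_2}\big(\cY_{X_1,X_2}(w_1,x)w_2\big)&=e^{xL_{-1}}\cY_{X_2,X_1}(w_2,e^{\pi i}x)w_1.
\end{align*}

\item[(V3)] For $X=(X_1,X_2,X_3)$ in $\cD^3$ and $w_i\in X_i$, the product and iterate
\begin{align*}
P_X&=\sum_h\cY_{X_1,X_2\bt X_3}(w_1,z_1)\,\pi_h\big(\cY_{X_2,X_3}(w_2,z_2)w_3\big),\\
Q_X&=\sum_h\cY_{X_1\bt X_2,X_3}\big(\pi_h(\cY_{X_1,X_2}(w_1,z_1-z_2)w_2),z_2\big)w_3
\end{align*}
converge when $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively, for any branches of the logarithms. The associativity isomorphism $\cA_X:X_1\bt(X_2\bt X_3)\to(X_1\bt X_2)\bt X_3$ satisfies $\overline{\cA_X}(P_X)=Q_X$ for real $z_1>z_2>z_1-z_2>0$ and real logarithms.
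\end{itemize}

By (V1), any product or iterate of two intertwining operators in $\cD$ is the termwise image of some $P_X$ or $Q_X$ under a module map. So (V3) gives convergence for all of them.

\subsection{Main results}

\begin{theorem}\label{thm:vertex}
Suppose that a full subcategory $\cC_0\subseteq\cB$, and the category $\cC$ of modules which are unions of their $\cC_0$-submodules, satisfy the following:
\begin{enumerate}
\item Finite direct sums and quotients of objects of $\cC_0$ lie in $\cC_0$.
\item $\cC_0$ has a vertex algebraic braided monoidal structure.
\item Each intertwining operator of type $\binom{Z}{M_1\,M_2}$, with $M_1,M_2$ in $\cC_0$ and $Z$ in $\cC$, has all its coefficients in some $\cC_0$-submodule of $Z$.
\end{enumerate}
Then $\cC$ is additive and cocomplete, and the structure in \textup{(2)} has a unique cocontinuous extension to $\cC$. This extension is vertex algebraic.
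\end{theorem}

\begin{proof}
By (1) we are in the setting of Section \ref{sec:setting}, so $\cC$ is additive and cocomplete. Extend $\bt$ to $\cC$ by \eqref{eq:product}.

\emph{Step 1: Condition \textup{(V1)}.} Let $M_1,M_2$ be in $\cC_0$ and $Z$ in $\cC$. By (1) and (3), respectively, we have directed unions
\begin{align*}
\Hom(M_1\bt M_2,Z)&=\bigcup_{N\in S(Z)}\Hom(M_1\bt M_2,N),\\
\cI(M_1,M_2;Z)&=\bigcup_{N\in S(Z)}\cI(M_1,M_2;N).
\end{align*}
By (2), composition with $\cY_{M_1,M_2}$ identifies these unions, naturally in $M_1$, $M_2$ and $Z$. For $X_1,X_2$ in $\cC$, take the limit over $M_i\in S(X_i)$. Lemma \ref{lem:glue} gives
\[
\Hom(X_1\bt X_2,Z)=\varprojlim\Hom(M_1\bt M_2,Z)\cong\varprojlim\cI(M_1,M_2;Z)=\cI(X_1,X_2;Z).
\]
This bijection is natural in $Z$, so it has the form \eqref{eq:universal}, where $\cY_{X_1,X_2}$ is the image of the identity. Explicitly, if $\iota_i:M_i\to X_i$ are the inclusions, then
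\[
\cY_{X_1,X_2}\circ(\iota_1\times\iota_2)=(\iota_1\bt\iota_2)\circ\cY_{M_1,M_2}.
\]
By this formula, the restriction of \eqref{eq:natural} to $M_1\times M_2$ follows from \eqref{eq:natural} for the maps $M_i\to f_iM_i$ in $\cC_0$. Hence (V1) holds in $\cC$.

\emph{Step 2: The braided monoidal structure.} Let $X=\colim_\alpha X_\alpha$, $X'$ and $Z$ be in $\cC$. By Step 1 and Lemma \ref{lem:glue},
\[
\Hom(X\bt X',Z)\cong\cI(X,X';Z)=\lim_\alpha\cI(X_\alpha,X';Z)\cong\lim_\alpha\Hom(X_\alpha\bt X',Z).
\]
By \eqref{eq:natural}, this bijection is induced by the maps $X_\alpha\bt X'\to X\bt X'$. So $\bt$ is cocontinuous in its first factor, and likewise in its second. Proposition \ref{prop:criterion} now provides the unique cocontinuous extension.

\emph{Step 3: Conditions \textup{(V2)} and \textup{(V3)}.} These follow from naturality. Given $w_i\in X_i$, choose $M_i\in S(X_i)$ containing $w_i$, with inclusion $\iota_i$. By \eqref{eq:natural}, naturality of $\cR$, and (V2) in $\cC_0$,
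\begin{align*}
\cR_{X_1,X_2}\big(\cY_{X_1,X_2}(w_1,x)w_2\big)
&=(\iota_2\bt\iota_1)\,\cR_{M_1,M_2}\big(\cY_{M_1,M_2}(w_1,x)w_2\big)\\
&=(\iota_2\bt\iota_1)\,e^{xL_{-1}}\cY_{M_2,M_1}(w_2,e^{\pi i}x)w_1\\
&=e^{xL_{-1}}\cY_{X_2,X_1}(w_2,e^{\pi i}x)w_1.
\end{align*}
In the same way, the two unit formulas for $w_1\in X_1$ are obtained by applying $\iota_1$ to those for $w_1\in M_1$.

For (V3), put $M=(M_1,M_2,M_3)$, $j=\iota_1\bt(\iota_2\bt\iota_3)$ and $k=(\iota_1\bt\iota_2)\bt\iota_3$. Module maps commute with the $\pi_h$, so two applications of \eqref{eq:natural} show that $P_X=\overline{j}(P_M)$ and $Q_X=\overline{k}(Q_M)$ term by term. Thus $P_X$ and $Q_X$ converge in the required domains. Finally, $\cA_X\circ j=k\circ\cA_M$ by naturality, so
\[
\overline{\cA_X}(P_X)=\overline{k}\big(\overline{\cA_M}(P_M)\big)=\overline{k}(Q_M)=Q_X
\]
for real $z_1>z_2>z_1-z_2>0$.
\end{proof}

\begin{remark}
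The Fubini theorem of \cite[Proposition 5.2]{CMY} and \cite[Proposition 7.1]{MN} is a consequence of Step 2. Indeed, $\varinjlim_{\alpha,\beta}M_\alpha\bt N_\beta=(\varinjlim_\alpha M_\alpha)\bt(\varinjlim_\beta N_\beta)$ depends only on the colimits of the two systems.
\end{remark}

\subsection{\texorpdfstring{$C_1$}{C1}-cofinite modules}

A generalized $V$-module $M$ is \emph{$C_1$-cofinite} if the real parts of its weights are bounded below and the vectors $v_{-1}m$, for $m\in M$ and $v\in V$ of positive weight, span a subspace of finite codimension. We recover \cite[Theorem 6.10]{MN} from two facts about such modules which are also the inputs there.

\begin{corollary}\label{cor:C1}
For any vertex operator algebra $V$, the unions of $C_1$-cofinite modules form an additive cocomplete full subcategory of $\cB$. It has a vertex algebraic braided monoidal structure, which is the unique cocontinuous extension of the one on $C_1$-cofinite modules.
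\end{corollary}

\begin{proof}
Condition (1) of Theorem \ref{thm:vertex} is clear from the definition. Condition (2) is Huang's theorem that the $C_1$-cofinite modules of any vertex operator algebra carry the braided monoidal structure of \cite{HLZ8}; see \cite[Theorem 1.2]{Hu}. For (3), if $M_1,M_2$ are $C_1$-cofinite and $Z$ is any generalized module, then the coefficients of an intertwining operator of type $\binom{Z}{M_1\,M_2}$ span a $C_1$-cofinite submodule of $Z$. This is \cite[Key Theorem]{Mi}, in the form given in \cite[Corollary 2.12]{CMY}.
\end{proof}

\end{document}
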